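\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\calW{\mathcal{W}}
\def\frakC{\mathfrak{C}}

\begin{document}

\title{Short almost laws for the finite classical groups}
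\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every law of $\SL(n,q)$ has length at least exponential in $n$. We show that a
word can be far shorter if it only has to vanish on almost all pairs of
elements. For fixed $q$ and $n\to\infty$ there is such a word of length at most
\[
  \exp\bigl((2\sqrt3+o(1))\sqrt{n\log n\log q}\bigr).
\]
The same holds for the other classical groups, and we also give a bound which is
uniform in $q$. For groups of Lie type, short almost laws were previously known
only in bounded rank.

We also determine, up to a factor of $2$ in the exponent, the length of the
shortest power of a primitive word that vanishes on a random pair in $\SL(n,q)$.
\end{abstract}

\maketitle

\section{Introduction}

Finite classical groups of large rank have no short laws. If $w$ is a nontrivial
element of the free group $F_2=\langle x,y\rangle$, and $w(\pi,\sigma)=1$ for all
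$\pi,\sigma\in\SL(n,q)$, then
\begin{equation}\label{eq:hadad}
  |w|\geq\frac{q^{\lfloor n/2\rfloor}-1}{3}.
\end{equation}
This bound is due to Hadad~\cite{hadad}, and comes from the subgroup
$\SL(2,q^{\lfloor n/2\rfloor})$. Conversely, Kozma and Thom~\cite{kozma-thom}
found laws of length $q^{O(r)}$ for all simple groups of Lie type of rank $r$
over $\F_q$. Bradford and Thom~\cite{bradford-thom} determined the correct power
of $q$ for every type except that of the Suzuki groups. In each classical family
the exponent grows linearly with the rank.

A random pair almost never lies in one of the subgroups responsible for
\eqref{eq:hadad}. One may therefore hope to do better with an \emph{almost law}:
a nontrivial word $w$, depending on the group $G$, such that
$\P(w(\pi,\sigma)=1)\to1$ as $|G|\to\infty$, where $\pi,\sigma\in G$ are uniform
and independent. Zyrus~\cite{zyrus} constructed almost laws of polynomial length
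for the symmetric groups (see also Eberhard~\cite{eberhard-girth}). For
$\PSL(n,q)$ with $n$ fixed and $q\to\infty$, he showed that the shortest almost
law has length $q^{1+o(1)}$. Bradford and Thom~\cite[Theorem~1.8]{bradford-thom}
obtained the bound $O_r(q\log q)$ for all simple groups of Lie type of bounded
rank, or $O_r(q^2\log q)$ in types ${}^2D_r$ and ${}^3D_4$.

These results leave open the case of large rank. The argument of Bradford and
Thom uses the expansion of random Cayley graphs in bounded rank~\cite{bggt}, and
it searches for an element of a maximally split torus, which in $\SL(n,q)$
succeeds with probability about $1/n!$ when $q$ is large. For a family such as
$\SL(n,2)$ we know of no earlier almost law shorter than the true laws. Eberhard
and Jezernik~\cite[Theorem~4.2 and Remark~4.3]{eberhard-jezernik} drew attention
to this situation. They showed that an almost law of $\SL(n,q)$ has length
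$\gg n$, and asked whether a word of length $10n$, which is much too short to be a
law, could nevertheless be an almost law.

We show that the exponential barrier \eqref{eq:hadad} does not apply to almost
laws. By a \emph{classical group} we mean one of
\begin{equation}\label{eq:groups}
  \SL(n,q),\quad \SU(n,q),\quad \Sp(2n,q),\quad
  \Spin(2n+1,q)\ (q\text{ odd}),\quad \Spin^{\pm}(2n,q).
\end{equation}
An almost law passes to quotients, so the simple classical groups are covered too.

\begin{theorem}\label{thm:main}
Let $G$ be one of the groups \eqref{eq:groups}, with $n$ larger than an absolute
constant. There is a nontrivial word $w\in F_2$ such that
\[
  \P(w(\pi,\sigma)\neq1)\leq e^{-n^{1/3}}
  \qquad\text{and}\qquad
  |w|\leq q^7\exp\bigl(7\sqrt{n\log n\log q}\bigr).
\]
If $n\to\infty$ and $\log q=o(n\log n)$, then this word satisfies
\[
  |w|\leq\exp\bigl((2\sqrt3+o(1))\sqrt{n\log n\log q}\bigr).
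\]
\end{theorem}

Together with the theorem of Bradford and Thom, this gives a bound for all groups
of Lie type, with no restriction on the rank or the field.

\begin{corollary}\label{cor:all}
The finite simple groups of Lie type, of untwisted rank $r$ over $\F_q$, have
almost laws of length $\exp\bigl(O(\log q+\sqrt{r\log r\log q})\bigr)$.
\end{corollary}

Theorem~\ref{thm:main} can also be read as a statement about detecting words with
matrices. By \eqref{eq:hadad}, every nontrivial word of length $L$ survives under
some homomorphism $F_2\to\SL(n,2)$ with $n=O(\log L)$. Yet there are nontrivial
words of length at most $L$ which are killed by almost every homomorphism to
$\SL(n,2)$, with $n$ of order $(\log L)^2/\log\log L$.

The proof runs as follows. For suitable $d$, a proportion of roughly $n^{-n/d}$
of the elements of $G$ have order dividing a fixed number $m$ of size about
$q^d$. We look for such an element among $\pi,\pi\sigma,\dots,\pi\sigma^{N-1}$,
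where $N$ is a little larger than $n^{n/d}$. If there is one, then one of the
words $(xy^i)^m$ vanishes at $(\pi,\sigma)$, and so does an iterated commutator
of all $N$ of them. This commutator has length about $N^3m$, which is smallest
when $d\approx\sqrt{3n\log n/\log q}$.

The scheme of finding an element of small order and then taking commutators is
that of \cite{kozma-thom,zyrus,bradford-thom}. In place of the random walks used
there, we apply the second moment method to the elements $\pi\sigma^i$. This idea
goes back to Babai, Beals, and Seress~\cite{bbs}, and we use it in the
character-theoretic form given by Eberhard and Virchow~\cite{eberhard-virchow}.
Our target set is very sparse, so we need every one of the powers
$\sigma,\dots,\sigma^{N-1}$ to have very small character ratios. We obtain this
from a theorem of Larsen and Tiep~\cite{larsen-tiep} and a lower bound for the
order of a root on a finite torus. No information about the diameter or
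expansion of $G$ is required.

The words $xy^i$ are \emph{primitive}, that is, each belongs to a basis of $F_2$.
Our second theorem shows that $\sqrt{n\log n\log q}$ is the true order of the
exponent for relations of this kind.

\begin{theorem}\label{thm:primitive}
Fix $q$, and let $\pi,\sigma\in\SL(n,q)$ be random. Let $\ell$ be the least
length of a word $u^m$, with $u$ primitive and $m\geq1$, which vanishes at
$(\pi,\sigma)$. With probability tending to $1$ as $n\to\infty$,
\[
  1-o(1)\leq\frac{\log\ell}{\sqrt{n\log n\log q}}\leq2+o(1).
\]
\end{theorem}

For arbitrary words we have no matching lower bound. In particular we do not
answer the question of Eberhard and Jezernik about words of length $10n$. We
expect that for fixed $q$ the shortest almost law of $\SL(n,q)$ has length
$\exp(n^{1/2+o(1)})$.

\subsection{Notation}

Throughout, $p$ is the characteristic of $\F_q$, logarithms are natural, and
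\[
  \Lambda=\sqrt{n\log n\log q}.
\]
Implied constants are absolute. Unless we say otherwise, $o(\cdot)$ refers to the
limit $n\to\infty$ and is uniform in $q$, and ``$n$ is large'' means that $n$
exceeds an absolute constant. Random elements of finite sets are uniform. We
write $|w|$ for the reduced length of a word, $g^G$ for a conjugacy class, $g_s$
for the semisimple part of $g$, and $\Irr(G)$ for the set of irreducible complex
characters.

\section{The second moment along a coset}

The following is a version of \cite[Theorem~2.1]{eberhard-virchow} in which the
number of trials is finite and $\sigma$ is held fixed. Fixing $\sigma$ will allow
us to discard the atypical $\sigma$ separately, without paying the factor
$1/\delta$ for them.

\begin{lemma}\label{lem:moment}
Let $G$ be a finite group, and let $\frakC\subset G$ be a union of conjugacy
classes, of density $\delta>0$. Let $\sigma\in G$, $N\geq1$, and $\rho\geq0$ be
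such that
\[
  |\chi(\sigma^j)|\leq\rho\,\chi(1)
  \qquad(1\leq j<N,\quad 1\neq\chi\in\Irr(G)).
\]
Then for random $\pi\in G$,
\[
  \P(\pi\sigma^i\notin\frakC\text{ for all }0\leq i<N)
  \leq\frac1\delta\left(\frac1N+\rho\right).
\]
\end{lemma}

\begin{proof}
Expand the indicator function of $\frakC$ as $\sum_\chi a_\chi\chi$. Then
$a_1=\delta$ and $\sum_\chi|a_\chi|^2=\delta$. By Schur orthogonality,
$\E\,\chi(\pi g)\overline{\psi(\pi)}$ equals $\chi(g)/\chi(1)$ if $\chi=\psi$ and
vanishes otherwise. Hence
\[
  \P(\pi\in\frakC,\ \pi g\in\frakC)
  =\delta^2+\sum_{\chi\neq1}|a_\chi|^2\frac{\chi(g)}{\chi(1)}.
\]
For $0\leq i<i'<N$, apply this with the uniform element $\pi\sigma^i$ in place of
$\pi$ and with $g=\sigma^{i'-i}$. It shows that the events
$\pi\sigma^i\in\frakC$ and $\pi\sigma^{i'}\in\frakC$ have covariance at most
$\delta\rho$. So the number $Y$ of $i\in\{0,\dots,N-1\}$ with
$\pi\sigma^i\in\frakC$ satisfies
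\[
  \E Y=N\delta,\qquad \Var Y\leq N\delta+N^2\delta\rho.
\]
Now use Chebyshev's inequality, $\P(Y=0)\leq\Var Y/(\E Y)^2$.
\end{proof}

We need two inputs: a set $\frakC$ of elements of small order which is not too
sparse, and a good value of $\rho$ for typical $\sigma$. They are the subjects of
the next two sections.

\section{The proportion of elements of small order}

From now on $G$ is one of the groups \eqref{eq:groups} and $n$ is large. In
particular $G$ is quasisimple.

\begin{proposition}\label{prop:density}
Let $f$ be a positive even integer and let $d=f^2$. There is a positive integer
$m\leq3nq^{d+1}$ such that, for random $g\in G$,
\[
  \P(g^m=1)\geq(2n)^{-n/d-2f}.
\]
\end{proposition}

For $\GL(n,q)$ an estimate of this kind is proved in
\cite[Section~3.2]{eberhard-virchow}, by counting characteristic polynomials
whose irreducible factors mostly have degree $d$. We make the corresponding
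choice in the Weyl group, which lets us treat all types at once.

\subsection{Background on maximal tori}

The facts recalled here can be found in Carter~\cite[Chapter~3]{carter}. Write
$G=\bG^F$, where $\bG$ is a simply connected simple algebraic group and $F$ is a
Frobenius map. Let $\bT$ be a maximally split $F$-stable maximal torus, with Weyl
group $W$, character lattice $X$ (written additively), and root system $\Phi$.

Realize $X$ in the usual way inside $\R^n$, with orthonormal basis
$e_1,\dots,e_n$. For $\SL$ and $\SU$ it spans the hyperplane on which the
coordinates sum to zero. In every type the vectors $e_a-e_b$, $a\neq b$, are
roots. They have squared length $2$, so
\begin{equation}\label{eq:integral}
  (\lambda,e_a-e_b)\in\Z\qquad(\lambda\in X).
\end{equation}

For $v\in W$, the endomorphism $t\mapsto vF(t)v^{-1}$ of $\bT$ acts on $X$ as
$q\omega$, where $\omega$ is a signed permutation matrix. As $v$ runs through
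$W$, the matrix $\omega$ runs once through the following set $\calW$:
\begin{enumerate}
  \item for $\SL$, the permutation matrices;
  \item for $\SU$, their negatives;
  \item for $\Sp(2n,q)$ and $\Spin(2n+1,q)$, all signed permutation matrices;
  \item for $\Spin^\pm(2n,q)$, the signed permutation matrices whose nonzero
  entries have product $\pm1$, respectively.
\end{enumerate}
Write $\omega e_a=\pm e_{\tau(a)}$. In each case, if $\omega\in\calW$ is random
then $\tau$ is a uniform element of $S_n$.

The fixed points of the endomorphism form the finite group
\[
  T_\omega=\{t\in\bT:(q\omega\lambda)(t)=\lambda(t)\text{ for all }\lambda\in X\}.
\]
It is conjugate in $\bG$ to the maximal torus of $G$ of type $v$. Restriction
identifies the character group of $T_\omega$ with $X/(q\omega-1)X$, and this
group has order prime to $p$.

The next formula originates in work of Lehrer~\cite{lehrer}. It is the case of
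Niemeyer and Praeger~\cite[Theorem~1.3]{niemeyer-praeger} in which the set being
counted is $\{g\in G:g_s\in Q\}$.

\begin{lemma}[Lehrer, Niemeyer--Praeger]\label{lem:tori}
Let $Q$ be a set of semisimple elements of $\bG$ which is closed under
conjugation in $\bG$. For random $g\in G$,
\[
  \P(g_s\in Q)=\frac1{|\calW|}\sum_{\omega\in\calW}
  \frac{|Q\cap T_\omega|}{|T_\omega|}.
\]
\end{lemma}

Thus we may sample $g_s$, up to conjugacy in $\bG$, by choosing first a random
$\omega\in\calW$ and then a random $t\in T_\omega$.

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Suppose $\omega^d=1$ and $t\in T_\omega$. Iterating the defining equation of
$T_\omega$ gives
\[
  \lambda(t)=(q^d\omega^d\lambda)(t)=\lambda(t)^{q^d}\qquad(\lambda\in X),
\]
so $t^{q^d-1}=1$.

Let $P$ be the least power of $p$ with $P\geq2n+1$, so $P\leq3nq$. The natural
representation of $G$ has dimension at most $2n+1$, and its kernel has order
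prime to $p$. Hence every unipotent element of $G$ has order dividing $P$. Put
$m=(q^d-1)P$. By the Jordan decomposition and Lemma~\ref{lem:tori},
\[
  \P(g^m=1)\geq\P(\omega^d=1).
\]

Write $n-1=ad+bf+c$ with $a\geq0$ and $0\leq b,c<f$. Consider the cycle type with
$a$ cycles of length $d$, $b$ cycles of length $f$, and $c+1$ fixed points. Its
number of cycles is
\[
  k=a+b+c+1\leq n/d+2f,
\]
and the probability that $\tau$ has this type is
\[
  \frac1{d^aa!\,f^bb!\,(c+1)!}\geq n^{-k},
\]
since $da$, $fb$, and $c+1$ are all at most $n$.

Condition on such a $\tau$, and note that $\tau^d=1$. For $\SL$ and $\SU$ it
follows that $\omega^d=1$, as $d$ is even. In the other cases, define the sign of
a cycle to be the product of the corresponding nonzero entries of $\omega$. The
signs of the cycles of length greater than $1$ are independent and uniform. This
holds for $\Spin^\pm$ as well, because $\tau$ has a fixed point, whose sign can
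absorb the constraint on the product. With probability at least $2^{-k}$ these
signs are all positive, and then again $\omega^d=1$. Altogether
$\P(\omega^d=1)\geq(2n)^{-k}$.
\end{proof}

\section{Character values at powers of a random element}

Put $h=\lfloor n^{3/5}\rfloor$. Since $n$ is large, $n>2h+2$. Our aim in this
section is the following estimate.

\begin{proposition}\label{prop:powers}
There is an absolute constant $c_0>0$ such that, with probability
$1-o(e^{-n^{1/3}})$, a random $\sigma\in G$ satisfies
\[
  |\chi(\sigma^j)|\leq q^{-c_0n}\chi(1)
\]
for all $1\leq j\leq q^{h/3}$ and all nontrivial $\chi\in\Irr(G)$.
\end{proposition}

\subsection{The order of a root}

We first show that most roots have large order on most of the tori $T_\omega$.

\begin{lemma}\label{lem:root}
Let $\omega\in\calW$ have underlying permutation $\tau$. Suppose that the points
\begin{equation}\label{eq:distinct}
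  a,\ \tau(a),\ \dots,\ \tau^h(a),\ b
\end{equation}
are distinct. Then the restriction of $\alpha=e_a-e_b$ to $T_\omega$ has order at
least $q^h/2$.
\end{lemma}

\begin{proof}
Call the order $k$. Then $p\nmid k$, and there is $\lambda\in X$ with
\begin{equation}\label{eq:lambda}
  k\alpha=q\omega\lambda-\lambda.
\end{equation}
As $\omega$ is an isometry, $k\sqrt2\geq(q-1)\|\lambda\|\geq\|\lambda\|$.

Since $n>2h+2$, we can choose a point $c$ different from all $\tau^i(a)$ and
$\tau^i(b)$ with $0\leq i\leq h$. Put
\[
  \beta=e_{\tau^h(a)}-e_c,\qquad u_i=(\omega^i\lambda,\beta).
\]
The $u_i$ are integers by \eqref{eq:integral}, and $|u_i|\leq2k$ by
Cauchy--Schwarz. From \eqref{eq:lambda} we get
\[
  qu_{i+1}-u_i=k\,(\omega^i\alpha,\beta).
\]

Now $\omega^i\alpha=\pm e_{\tau^i(a)}\pm e_{\tau^i(b)}$. The hypothesis gives
$\tau^h(a)\neq\tau^i(a)$ for $0\leq i<h$, and $\tau^h(a)\neq\tau^i(b)$ for
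$0\leq i\leq h$. So $(\omega^i\alpha,\beta)$ is $0$ for $0\leq i<h$ and is $\pm1$
for $i=h$. Therefore
\[
  u_0=q^hu_h,\qquad qu_{h+1}-u_h=\pm k.
\]
Because $p\nmid k$, the second equation forces $u_h\neq0$. The first then gives
$q^h\leq|u_0|\leq2k$.
\end{proof}

\subsection{Conjugacy classes of powers}

\begin{lemma}\label{lem:classes}
With probability $1-o(e^{-n^{1/3}})$, a random $\sigma\in G$ satisfies
$|(\sigma^j)^G|\geq|G|^{1/24}$ for all $1\leq j\leq q^{h/3}$.
\end{lemma}

\begin{proof}
For semisimple $s\in\bG$ let $\nu(s)=\dim\bG-\dim C_{\bG}(s)$. If $s\in\bT$, this
is the number of roots $\alpha$ with $\alpha(s)\neq1$. If $s\in G$, then
$C_{\bG}(s)$ is an $F$-stable connected reductive group with $|\Phi|-\nu(s)$
roots \cite[Section~3.5]{carter}. The $p$-parts of $|G|$ and $|C_G(s)|$ are thus
$q^{|\Phi|/2}$ and $q^{(|\Phi|-\nu(s))/2}$. Since $C_G(g)\leq C_G(g_s)$, we have
\[
  |g^G|\geq q^{\nu(g_s)/2}\qquad(g\in G).
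\]
Also $|G|\leq q^{3n^2}$. It therefore suffices to show that, with the stated
probability, $\nu(\sigma_s^j)\geq n^2/4$ for all $1\leq j\leq q^{h/3}$. By
Lemma~\ref{lem:tori} we may replace $\sigma_s$ by a random $t\in T_\omega$, where
$\omega\in\calW$ is random.

If more than $n/2$ points lie in cycles of $\tau$ of length at most $h$, then the
number $\kappa$ of cycles of $\tau$ exceeds $n/(2h)$. The standard identity
$\sum_{\tau\in S_n}z^{\kappa(\tau)}=z(z+1)\cdots(z+n-1)$ gives
$\E\,2^\kappa=n+1$. So this event has probability at most
\begin{equation}\label{eq:error1}
  (n+1)2^{-n/(2h)}.
\end{equation}

Fix an $\omega$ for which it does not occur. There are then at least
$(n/2)(n-h-1)\geq n^2/4$ ordered pairs $(a,b)$ for which the points
\eqref{eq:distinct} are distinct. Let $\alpha=e_a-e_b$ be one of the
corresponding roots. By Lemma~\ref{lem:root}, $\alpha(t)$ is uniformly
distributed in a cyclic group of order at least $q^h/2$, so
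\[
  \P(\alpha(t^j)=1)\leq2jq^{-h}.
\]
Summing over these roots and over $1\leq j\leq q^{h/3}$ gives at most
\begin{equation}\label{eq:error2}
  2n^2q^{-h/3}.
\end{equation}
Outside an event of this probability, $\nu(t^j)\geq n^2/4$ for every such $j$.
Both \eqref{eq:error1} and \eqref{eq:error2} are $o(e^{-n^{1/3}})$.
\end{proof}

\subsection{From classes to characters}

We use the main theorem of \cite{larsen-tiep}.

\begin{theorem}[Larsen--Tiep]\label{thm:LT}
There is an absolute constant $c_1>0$ such that, for every finite quasisimple
group $G$ of Lie type, every $\chi\in\Irr(G)$, and every $g\in G$,
\[
  |\chi(g)|\leq\chi(1)^{1-c_1\log|g^G|/\log|G|}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
As $n$ is large, the bounds of Landazuri and Seitz~\cite{landazuri-seitz} give
$\chi(1)\geq q^{n/2}$ for every nontrivial $\chi\in\Irr(G)$. If $\sigma$ and $j$
are as in Lemma~\ref{lem:classes}, then by Theorem~\ref{thm:LT}
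\[
  \frac{|\chi(\sigma^j)|}{\chi(1)}\leq\chi(1)^{-c_1/24}\leq q^{-c_1n/48}.
  \qedhere
\]
\end{proof}

\section{Construction of the word}

We now combine the three preceding sections. The parameter $\theta$ controls the
balance between the exponent $m$ and the number of trials $N$.

\begin{proposition}\label{prop:hit}
Let $\theta\in\{1,3\}$ and $D=\sqrt{\theta n\log n/\log q}$. There are positive
integers $m$ and $N$, depending only on $G$ and $\theta$, with
\begin{align}
  \log m&\leq(\theta^{1/2}+o(1))\Lambda+(4\sqrt D+5)\log q,\label{eq:m}\\
  \log N&\leq(\theta^{-1/2}+o(1))\Lambda,\label{eq:N}
\end{align}
such that, for random $\pi,\sigma\in G$,
\[
  \P\bigl((\pi\sigma^i)^m\neq1\text{ for all }0\leq i<N\bigr)\leq e^{-n^{1/3}}.
\]
\end{proposition}

\begin{proof}
Let $f$ be the least positive even integer with $f\geq\sqrt D$, and let $d=f^2$.
Then $D\leq d\leq D+4\sqrt D+4$. Take $m$ from Proposition~\ref{prop:density}.
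Since $D\log q=\theta^{1/2}\Lambda$ and $\log(3n)=o(\Lambda)$, we have
\eqref{eq:m}. The set $\frakC=\{g\in G:g^m=1\}$ has density at least
\[
  \delta_0=(2n)^{-n/d-2f}.
\]

Put $N=\lceil2e^{n^{1/3}}/\delta_0\rceil$. We have
\[
  (n/d)\log(2n)\leq(n/D)\log(2n)=(\theta^{-1/2}+o(1))\Lambda.
\]
Moreover $f=O((n\log n)^{1/4})$, so $f\log(2n)$ and $n^{1/3}$ are both
$o(\Lambda)$. This proves \eqref{eq:N}. As
$\Lambda=O(\sqrt{n\log n}\,\log q)=o(h\log q)$, it follows that $N\leq q^{h/3}$
for large $n$.

For each $\sigma$ satisfying the conclusion of Proposition~\ref{prop:powers}, we
may therefore apply Lemma~\ref{lem:moment} with $\rho=q^{-c_0n}$. Allowing for
the remaining $\sigma$, the probability in the statement is at most
\[
  o(e^{-n^{1/3}})+\frac1{\delta_0N}+\frac{q^{-c_0n}}{\delta_0}
  \leq o(e^{-n^{1/3}})+\frac12e^{-n^{1/3}}+q^{h/3-c_0n}.
\]
For large $n$ this is at most $e^{-n^{1/3}}$.
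\end{proof}

To merge the $N$ relations into one we use the commutator construction of Kozma
and Thom~\cite[Lemma~2.2]{kozma-thom}, whose short proof we include.

\begin{lemma}\label{lem:union}
Let $w_1,\dots,w_N\in F_2$ be nontrivial words of length at most $L$. There is a
nontrivial word of length at most $16N^2L$ which, in any group, vanishes at every
pair where some $w_i$ vanishes.
\end{lemma}

\begin{proof}
Let $u,v\in F_2$ be nontrivial. At least one word
$v'\in\{v,x^{-1}vx,y^{-1}vy\}$ fails to commute with $u$. Otherwise all three
would lie in the centralizer of $u$, which is cyclic and malnormal, and this
centralizer would then contain both $x$ and $y$. The commutator $[u,v']$ is
nontrivial, vanishes wherever $u$ or $v$ does, and has length at most
$4\max(|u|,|v|)+4$.

Repeat some of the $w_i$ to make a list of $2^k<2N$ words, and combine them in
pairs $k$ times. The resulting word has length at most
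$4^k(L+4/3)\leq16N^2L$.
\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ and $N$ from Proposition~\ref{prop:hit} with $\theta=3$. The words
$(xy^i)^m$, $0\leq i<N$, are nontrivial and have length at most $Nm$.
Lemma~\ref{lem:union} gives a nontrivial word $w$ with $|w|\leq16N^3m$ and
$\P(w(\pi,\sigma)\neq1)\leq e^{-n^{1/3}}$. By \eqref{eq:m} and \eqref{eq:N},
\begin{equation}\label{eq:length}
  \log|w|\leq(2\sqrt3+o(1))\Lambda+(4\sqrt D+5)\log q.
\end{equation}

Recall that $D\log q=\sqrt3\,\Lambda$. Since $4\sqrt D\leq2D+2$, the last term of
\eqref{eq:length} is at most $2\sqrt3\,\Lambda+7\log q$. As $4\sqrt3<7$, we get
$|w|\leq q^7e^{7\Lambda}$ for large $n$. If $\log q=o(n\log n)$ then
$D\to\infty$, so the last term of \eqref{eq:length} is $o(\Lambda)$, which gives
the second bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
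For each fixed Lie type, \cite[Theorem~1.8]{bradford-thom} provides nontrivial
words of length $O_r(q^2\log q)$ whose failure probability tends to $0$ as
$q\to\infty$. Choose $q_0(r)$ so that for $q\geq q_0(r)$ these words have length
at most $q^3$ and failure probability at most $1/r$.

Use these words when $q\geq q_0(r)$, and the words of Theorem~\ref{thm:main} when
$q<q_0(r)$ and $r$ is large. For the finitely many groups $G$ left over, use
$x^{|G|}$. The lengths are as claimed. Every sequence of groups with
$|G|\to\infty$ has a subsequence along which either $r\to\infty$, or the type is
constant and $q\to\infty$. In both cases the failure probability tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Here $q$ is fixed. Proposition~\ref{prop:hit} with $\theta=1$ shows that
$\ell\leq Nm\leq e^{(2+o(1))\Lambda}$ with probability tending to $1$.

For the lower bound we use the estimate of Eberhard and
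Virchow~\cite[Theorem~1.2]{eberhard-virchow} that, for random $g\in\SL(n,q)$,
\[
  \eta:=\E\,\frac1{\ord g}\leq e^{-(2-o(1))\Lambda}.
\]
Let $u$ be primitive, with image $(a,b)$ in the abelianization $\Z^2$, and put
$k=|a|+|b|\geq1$. Then $|u^m|\geq km$. The element $u(\pi,\sigma)$ is uniformly
distributed, because automorphisms of $F_2$ permute the pairs in $\SL(n,q)$. By
Markov's inequality, the probability that some positive power of $u$ of length at
most $L$ vanishes is at most
\[
  \P\bigl(\ord u(\pi,\sigma)\leq L/k\bigr)\leq\eta L/k.
\]

By a classical theorem of Nielsen, primitive elements of $F_2$ with the same
image in $\Z^2$ are conjugate. So the event in the last display depends only on
$(a,b)$. There are $4k$ vectors with $|a|+|b|=k$, whence
\[
  \P(\ell\leq L)\leq\sum_{1\leq k\leq L}4k\cdot\frac{\eta L}{k}\leq4L^2\eta.
\]
Taking $L=(n\eta)^{-1/2}\geq e^{(1-o(1))\Lambda}$ completes the proof.
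\end{proof}

\end{document}
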